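# A direct proof that trigonometric weight functions are K-theoretic stable envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rimányi, Tarasov and Varchenko proved that trigonometric weight functions represent the K-theoretic stable envelopes of cotangent bundles of partial flag varieties, for every chamber and every alcove. The central step is an inclusion of Newton polytopes. We give a short proof of the whole theorem, starting from the definition of the weight function. The Newton bound holds for each summand separately, and it reduces to the inequality $\max(md,(m+1)d)\ge sd$ for $m\le s\le m+1$.

## 1. Introduction

We reprove Theorem 5.1 of [RTV], which gives the existence of the K-theoretic stable envelopes and the formula for them. We also reprove the Newton polytope theorem [RTV, Theorem 3.9] on which it rests. The separate elliptic results of that paper are neither used nor reproved.

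**Known proofs.** The proof in [RTV] derives an elliptic $R$-matrix relation from theta function identities and degenerates it to a trigonometric recursion. It then obtains the Newton inclusion by induction on the Bruhat order, using cancellation of Minkowski sums. Four lemmas on fixed point values are adapted from [RTV0], which treats the anti-dominant alcove. The class itself comes from the GKM description of K-theory. Its support is found by expanding it in closures of conormal bundles and using the Whitney property of the Schubert stratification.

Other approaches cover more varieties and use more machinery.

- Motivic Chern classes give the envelopes for one alcove [FRW, K]. Twisted motivic Chern classes give them for all generic slopes [KW]. Both are constructed by resolution of singularities.
- For Nakajima varieties, the envelopes are limits of elliptic envelopes. These are constructed by abelianization [AO1] or by induction [O2], and they satisfy a shuffle formula [B].
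- A recent construction uses window subcategories and Hall correspondences on quotient stacks [COZZ].

**What is new.** The theorem is that of [RTV]. Our contribution is a proof that uses no elliptic functions, $R$-matrices, recursions between weight functions, auxiliary varieties, GKM conditions or Whitney conditions. It has four steps.

1. One telescoping count gives both cancellation of the $h$-dependent denominators and the required divisibility (§3).
2. A second telescoping sum gives the Newton bound for every summand and every alcove (§4). This replaces the whole chain from theta identities to Bruhat induction.
3. The class is a Taylor polynomial in $h$ of the weight function (§5). This also gives an explicit Laurent polynomial representative with integer coefficients.
4. The support condition is checked on the open complement, where only smooth strata occur (§6).

**Borrowed ideas.** Inspecting summands for vanishing and divisibility comes from [RTV0, §6.1]. Estimating a symmetrization term by term is familiar from abelianization and shuffle algebras [AO2, N]. Testing Newton polytopes one direction at a time is standard; see [FRW, §3]. Step 4 is the Euler class argument of Atiyah and Bott [AB], a form of which also appears in [RTV].

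## 2. The theorem

### Geometry

Fix $\lambda\in\mathbb Z_{\ge0}^N$ with sum $n$. Let $\mathcal F$ be the variety of flags $0=F_0\subset\dots\subset F_N=\mathbb C^n$ with $\dim F_k/F_{k-1}=\lambda_k$. Let $\pi:X=T^*\mathcal F\to\mathcal F$ be its cotangent bundle.

The torus $T=(\mathbb C^\times)^n\times\mathbb C^\times$ acts on $\mathbb C^n$ with characters $z_1,\dots,z_n$. Its last factor scales the fibres of $\pi$, by a character that we call $h^{-1}$. A line with character $\chi$ has Euler class $1-\chi^{-1}$. These conventions reproduce the Euler classes at fixed points in [RTV, §4.6]. Put
$$R=K_T(\mathrm{pt})=\mathbb Z[z_1^{\pm1},\dots,z_n^{\pm1},h^{\pm1}].$$

The fixed points $x_I$ are indexed by partitions $I=(I_1,\dots,I_N)$ of $\{1,\dots,n\}$ with $|I_k|=\lambda_k$. Write $I^k=I_1\cup\dots\cup I_k$, and write $I(a)=k$ if $a\in I_k$. At $x_I$, the space $F_k$ is spanned by the basis vectors indexed by $I^k$.

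A *chamber* is a permutation $\sigma\in S_n$. The definitions for $\sigma$ are those below, with $\{1,\dots,n\}$ ordered as $\sigma(1),\dots,\sigma(n)$. After renumbering the basis of $\mathbb C^n$, we may therefore take $\sigma=\mathrm{id}$.

The Schubert cell $\Omega_J$ is the orbit of $x_J$ under the upper triangular group $B$. Explicitly,
$$\Omega_J=\{F:\ \dim(F_k\cap\mathbb C^q)=|J^k\cap\{1,\dots,q\}|\ \text{ for all }k,q\}.$$
It is isomorphic to a linear representation of $T$ with origin $x_J$. The characters of $T_{x_J}\mathcal F$ are the $z_q/z_p$ with $J(p)<J(q)$. Those tangent to $\Omega_J$ are the ones with $q<p$.

Write $J\le I$ if $|J^k\cap\{1,\dots,q\}|\ge|I^k\cap\{1,\dots,q\}|$ for all $k,q$. Let $C_J\subset X$ be the conormal bundle of $\Omega_J$, and set
$$\operatorname{Slope}_I=\bigcup_{J\le I}C_J,$$
$$v_J=\prod_{\substack{J(p)<J(q)\\ q<p}}\Big(1-h\frac{z_q}{z_p}\Big),\qquad
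D_J=v_J\prod_{\substack{J(p)<J(q)\\ q>p}}\Big(1-\frac{z_q}{z_p}\Big).$$
In [RTV], $v_J$ is denoted $e^{\rm vert}_{\sigma,J,-}$ and $D_J$ is $P_{\sigma,J}\,e_{\sigma,J}$.

### Weight functions

An *alcove* $\Delta$ is a connected component of the set of $\nu\in\mathbb R^N$ such that $\nu_l-\nu_k\notin\mathbb Z$ for all $k<l$. It determines integers $m_{k,l}$ with
$$m_{k,l}<\nu_l-\nu_k<m_{k,l}+1\qquad(k<l,\ \nu\in\Delta).$$

Fix $\Delta$ and $I$. Take variables $t_{k,a}$ for $1\le k<N$ and $a\in I^k$, and put $t_{N,a}=z_a$. (We label the $k$-th group of variables by $I^k$, in increasing order, where [RTV] uses $1,\dots,|I^k|$.) Let $\operatorname{Sym}$ be the sum over all permutations of the variables within each group $k<N$. Let $[P]$ be $1$ if the statement $P$ holds and $0$ otherwise. Define
$$\psi_{k,a}=\Big(\frac{t_{k+1,a}}{t_{k,a}}\Big)^{-m_{I(a),k+1}}\prod_{c\in I^{k+1}\setminus\{a\}}\Big(1-h^{[c<a]}\frac{t_{k+1,c}}{t_{k,a}}\Big),$$
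$$W_I=\operatorname{Sym}\prod_{k<N}\prod_{a\in I^k}\Bigg((1-h)\,\psi_{k,a}\prod_{b\in I^k,\ b>a}\frac{1-ht_{k,b}/t_{k,a}}{1-t_{k,b}/t_{k,a}}\Bigg),$$
$$E=\prod_{k<N}\prod_{a,b\in I^k}\Big(1-h\frac{t_{k,b}}{t_{k,a}}\Big),\qquad \widetilde W_I=W_I/E .$$
If $f$ is symmetric in each group, $f(z_J)$ denotes the result of substituting $\{z_p:p\in J^k\}$ for the $k$-th group, for all $k<N$.

For $f\in R$, the Newton polytope $\mathcal N(f)\subset\mathbb R^n$ is the convex hull of the exponents of $z$ occurring in $f$. Here $h$ is treated as a constant. Put $\nu_I=(\nu_{I(1)},\dots,\nu_{I(n)})\in\mathbb R^n$.

**Theorem** (Rimányi–Tarasov–Varchenko). *For every $\lambda$, chamber, alcove $\Delta$ and partition $I$, there is a unique class $\kappa_I\in K_T(X)$ with $\kappa_I|_{x_J}=\widetilde W_I(z_J)$ for all $J$. It has the following properties.*

**(I)** *$\kappa_I$ is supported on $\operatorname{Slope}_I$, that is, it restricts to zero on $X\setminus\operatorname{Slope}_I$.*

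**(II)** *$\kappa_I|_{x_I}=D_I$.*

**(III)** *$\mathcal N(\kappa_I|_{x_J})-\nu_I\subset\mathcal N(D_J)-\nu_J$ for all $J$ and all $\nu\in\Delta$.*

These properties say exactly that the classes $h^{\operatorname{codim}(\Omega_I\subset\mathcal F)/2}\kappa_I$ satisfy the three stable envelope axioms, which is [RTV, Theorem 5.1]. Adding the polytope $\mathcal N(E(z_J))$ to both sides of (III) gives
$$\mathcal N(W_I(z_J))-\nu_I\subset\mathcal N(W_J(z_J))-\nu_J,$$
which is [RTV, Theorem 3.9].

### Standard facts

Besides the description of Schubert cells above, we use three facts about the equivariant K-theory of smooth quasi-projective varieties [CG, Chapter 5].

**(K1)** For a smooth closed invariant subvariety $i:Z\hookrightarrow M$, the sequence $K_T(Z)\xrightarrow{i_*}K_T(M)\to K_T(M\setminus Z)\to0$ is exact. The map $i^*i_*$ is multiplication by the Euler class of the normal bundle.

**(K2)** Pullback to the total space of an equivariant vector bundle is an isomorphism.

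**(K3)** A class in $K_T(X)$ is determined by its restrictions to the points $x_J$. We use this only for uniqueness.

## 3. The summands

Since $E$ is symmetric, we may divide by it under the $\operatorname{Sym}$ sign. This gives
$$\widetilde W_I=\operatorname{Sym}u,\qquad
u=\prod_{k<N}\prod_{a\in I^k}\Big(\frac{t_{k+1,a}}{t_{k,a}}\Big)^{-m_{I(a),k+1}}\;
\frac{\prod_{c\in I^{k+1}\setminus\{a\}}\big(1-h^{[c<a]}\,t_{k+1,c}/t_{k,a}\big)}
{\prod_{b\in I^{k}\setminus\{a\}}\big(1-h^{[b<a]}\,t_{k,b}/t_{k,a}\big)}.\tag{1}$$
Hence $\widetilde W_I(z_J)=\sum_\rho u_\rho$. Here $\rho$ runs over families of bijections $\rho_k:J^k\to I^k$ with $\rho_N=\mathrm{id}$, and $u_\rho$ is the value of $u$ at $t_{k,\rho_k(p)}=z_p$. No denominator vanishes, because the variables in one group receive distinct values.

**Lemma 1.**

(a) *$\widetilde W_I(z_J)=0$ unless $J\le I$.*

(b) *$\widetilde W_I(z_I)=D_I$.*

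(c) *$\widetilde W_I(z_J)$ lies in $v_J\,\mathbb Q(z)[h]$ and has degree at most $\dim\Omega_I$ in $h$.*

*Proof.* Put $\rho_k(p)=\infty$ for $p\notin J^k$. If $\rho_{k+1}(p)>\rho_k(p)$, then the numerator factor of (1) with $a=\rho_k(p)$ and $c=\rho_{k+1}(p)$ becomes $1-z_p/z_p=0$. So every nonzero summand satisfies
$$\rho_1(p)\ge\rho_2(p)\ge\dots\ge\rho_N(p)=p\qquad\text{for all }p.\tag{2}$$

(a) By (2), $\rho_k^{-1}$ maps $I^k\cap\{1,\dots,q\}$ injectively into $J^k\cap\{1,\dots,q\}$. Thus a nonzero summand forces $J\le I$.

(b) If $J=I$, then (2) forces each permutation $\rho_k$ to be the identity. At $t_{k,a}=z_a$, the $(k,a)$ factor of (1) cancels to $\prod_{c\in I_{k+1}}(1-h^{[c<a]}z_c/z_a)$. The product of these is $D_I$.

(c) A nonzero $u_\rho$ is an element of $\mathbb Q(z)$ times $\prod_{p,q}(1-hz_q/z_p)^{n_{pq}}$, where $p=q$ is allowed and
$$n_{pq}=\sum_{k=J(p)}^{N-1}\Big([\rho_{k+1}(q)<\rho_k(p)]-[\rho_k(q)<\rho_k(p)]\Big).$$
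By (2) applied to $q$, every term of this sum is nonnegative. Thus $u_\rho$ is a polynomial in $h$.

By (2) applied to $p$, the first bracket is at least $[\rho_{k+1}(q)<\rho_{k+1}(p)]$. With this replacement the sum telescopes, so
$$n_{pq}\ge[q<p]-[\rho_{J(p)}(q)<\rho_{J(p)}(p)].$$
If $J(p)<J(q)$, then $\rho_{J(p)}(q)=\infty$ and the last bracket vanishes. Hence $v_J$ divides $u_\rho$ in $\mathbb Q(z)[h]$.

Finally, by (1), the degree of $u_\rho$ in $h$ is the number of triples $(k,a,c)$ with $a\in I^k$, $c\in I_{k+1}$ and $c<a$. This number is $\dim\Omega_I$. ∎

## 4. The Newton bound

Fix $\xi\in\mathbb R^n$. For $f\in R$, let $\deg f$ be the maximum of $\langle\xi,\cdot\rangle$ on $\mathcal N(f)$, with $\deg0=-\infty$. Thus $\deg z_p=\xi_p$ and $\deg h=0$. Since $R$ is a domain,
$$\deg(fg)=\deg f+\deg g,\qquad \deg(f+g)\le\max(\deg f,\deg g).$$
Setting $\deg(f/g)=\deg f-\deg g$ extends $\deg$ to rational functions, and both rules remain valid. Write $d^+=\max(d,0)$.

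**Lemma 2.** *For $\nu\in\Delta$, every summand $u_\rho$ of $\widetilde W_I(z_J)$ satisfies*
$$\deg u_\rho\le\deg D_J+\langle\xi,\nu_I-\nu_J\rangle .$$
*Consequently $\widetilde W_I(z_J)$ satisfies the same bound.*

*Proof.* Assume $u_\rho\ne0$. Let $y_{k,a}$ be the degree of the value substituted for $t_{k,a}$. Then $(y_{k,a})_{a\in I^k}$ is a rearrangement of $(\xi_p)_{p\in J^k}$, and $y_{N,a}=\xi_a$.

A nonzero binomial $1-z_q/z_p$ or $1-hz_q/z_p$ has degree $(\xi_q-\xi_p)^+$. Fix $k<N$ and $a\in I^k$, and put $d=y_{k+1,a}-y_{k,a}$ and $m=m_{I(a),k+1}$. The $(k,a)$ factor of (1) has degree
$$-md+\Big(\sum_{q\in J^{k+1}}(\xi_q-y_{k,a})^+-d^+\Big)-\sum_{q\in J^k}(\xi_q-y_{k,a})^+ .$$
Here $-d^+$ accounts for the omitted index $c=a$, and the omitted index $b=a$ would contribute $0$. This degree equals
$$\sum_{q\in J_{k+1}}(\xi_q-y_{k,a})^+-(md+d^+).\tag{3}$$
Summed over $k$ and $a$, the first part of (3) gives exactly $\deg D_J$. For the second part, the inequalities $m\le\nu_{k+1}-\nu_{I(a)}\le m+1$ give
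$$md+d^+=\max\big(md,(m+1)d\big)\ge(\nu_{k+1}-\nu_{I(a)})\,d .$$
Therefore $\deg u_\rho\le\deg D_J-L$, where
$$L=\sum_{k=1}^{N-1}\sum_{a\in I^k}(\nu_{k+1}-\nu_{I(a)})(y_{k+1,a}-y_{k,a}).$$

To compute $L$, put $y_{k,a}=0$ for $a\notin I^k$, with $I^0=\varnothing$. Extend the sum to all $0\le k<N$ and $1\le a\le n$. Each new term vanishes: its first factor is zero if $I(a)=k+1$, and its second is zero if $I(a)>k+1$. Now
$$\sum_{a=1}^n(y_{k+1,a}-y_{k,a})=\sum_{q\in J_{k+1}}\xi_q,\qquad\sum_{k=0}^{N-1}(y_{k+1,a}-y_{k,a})=\xi_a .$$
Apply the first identity to the terms with $\nu_{k+1}$ and the second to the terms with $\nu_{I(a)}$. The result is $L=\langle\xi,\nu_J\rangle-\langle\xi,\nu_I\rangle$. ∎

## 5. The class, and properties (II) and (III)

Let $\Lambda$ be the ring of Laurent polynomials in $t$ and $z$, with integer coefficients, that are symmetric in each group $k<N$. An element $w\in\Lambda$ defines a class $w(F)\in K_T(X)$: replace the elementary symmetric functions of the $k$-th group by the exterior powers of the tautological bundle $F_k$. This class satisfies $w(F)|_{x_J}=w(z_J)$.

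Multiplying $W_I$ by the Vandermonde determinants of the groups gives a Laurent polynomial that is antisymmetric in each group. Such a polynomial is divisible by those determinants, so $W_I\in\Lambda[h]$. Also $E\in1+h\Lambda[h]$. We can therefore expand
$$\widetilde W_I=\sum_{r\ge0}w_rh^r,\qquad w_r\in\Lambda,$$
and define
$$\kappa_I=\sum_{r=0}^{\dim\Omega_I}w_r(F)\,h^r\in K_T(X).$$

By Lemma 1(c), $w_r(z_J)=0$ for $r>\dim\Omega_I$. Hence $\kappa_I|_{x_J}=\widetilde W_I(z_J)$ for every $J$. By (K3), no other class has these restrictions.

Property (II) is now Lemma 1(b). Property (III) follows from Lemma 2, since $\xi$ was arbitrary and a polytope is the intersection of its supporting half-spaces.

For (I) we record that
$$\kappa_I|_{x_J}\in v_JR\ \text{ for all }J,\qquad \kappa_I|_{x_J}=0\ \text{ for }J\not\le I.\tag{4}$$
The second assertion is Lemma 1(a). For the first, the quotient $\kappa_I|_{x_J}/v_J$ is a polynomial in $h$ by Lemma 1(c). Its coefficients lie in $\mathbb Z[z^{\pm1}]$ because $v_J$ is invertible in $\mathbb Z[z^{\pm1}][[h]]$.

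## 6. The support

The set $\bigcup_JC_J$ consists of the covectors that annihilate the vector fields coming from $\operatorname{Lie}B$, so it is closed. The set $\bigcup_{J\le I}\Omega_J$ is given by lower bounds on the numbers $\dim(F_k\cap\mathbb C^q)$, so it is also closed. Hence $U=X\setminus\operatorname{Slope}_I$ is open. We must show that $\kappa_I|_U=0$.

**Over one cell.** Put $Y_J=\pi^{-1}(\Omega_J)$ and $Z_J=U\cap Y_J$. Thus $Z_J=Y_J\setminus C_J$ if $J\le I$, and $Z_J=Y_J$ otherwise.

By (K2), restriction to $x_J$ identifies both $K_T(Y_J)$ and $K_T(C_J)$ with $R$. The normal space of $C_J$ in $Y_J$ at $x_J$ is $T^*_{x_J}\Omega_J$. Its characters are $z_p/(hz_q)$ for $J(p)<J(q)$ and $q<p$, so its Euler class is $v_J$. By (K1),
$$K_T(Z_J)=\begin{cases}R/(v_J)&\text{if }J\le I,\\ R&\text{otherwise.}\end{cases}$$
So (4) says precisely that $\kappa_I|_{Z_J}=0$ for all $J$.

The normal bundle of $Z_J$ in $U$ has Euler class
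$$e_J=\prod_{J(p)<J(q),\ q>p}(1-z_p/z_q).$$
This element is nonzero and coprime to $v_J$ in the unique factorization domain $R$. Multiplication by $e_J$ is therefore injective on $K_T(Z_J)$.

**Gluing.** List the cells in order of non-increasing dimension. Let $U_s$ be the part of $U$ lying over the first $s$ cells. It is open, because the boundary of a $B$-orbit consists of orbits of smaller dimension. We show that $\kappa_I|_{U_s}=0$ by induction, starting from $U_0=\varnothing$.

Let $\Omega_J$ be the $s$-th cell. Then $i:Z_J\hookrightarrow U_s$ is a smooth closed subvariety with complement $U_{s-1}$. By the induction hypothesis and (K1), $\kappa_I|_{U_s}=i_*\beta$ for some $\beta\in K_T(Z_J)$. Restricting to $Z_J$ gives
$$e_J\beta=\kappa_I|_{Z_J}=0.$$
Hence $\beta=0$ and $\kappa_I|_{U_s}=0$. This proves (I) and completes the proof of the Theorem. ∎

## 7. Two complements

**An example of Lemma 2.** Take $\lambda=(1,1,1)$, $I=(\{3\},\{2\},\{1\})$ and $J=(\{1\},\{2\},\{3\})$. Put $x=z_2/z_1$, $y=z_3/z_2$ and $\varepsilon_{kl}=\nu_l-\nu_k-m_{k,l}\in(0,1)$. There are two summands, and
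$$z^{\nu_J-\nu_I}\frac{\widetilde W_I(z_J)}{D_J}
=(1-h)^3\,\frac{x^{\varepsilon_{12}}}{1-x}\cdot\frac{x^{\varepsilon_{23}}}{1-x}\cdot\frac{y^{\varepsilon_{13}}}{1-y}
+(1-h)\,\frac{(xy)^{\varepsilon_{13}}}{1-xy}\cdot\frac{1-hx}{1-x}\cdot\frac{1-h/x}{1-1/x}.$$
Each fraction on the right has degree at most $0$ for every $\xi$. Neither summand of $\widetilde W_I(z_J)$ is a Laurent polynomial, which is why we work with degrees rather than with polytopes.

**The axioms determine the class.** This fact is quoted in [RTV] from [O1, §9.2]. We recall the argument for completeness.

Suppose two classes satisfy (I)–(III) and their difference $\delta$ is nonzero. By (K3), there is a first cell $\Omega_J$ in the list of §6 with $\delta|_{x_J}\ne0$. By (II), $J\ne I$.

The induction of §6, with $X$ in place of $U$, shows that $\delta$ vanishes over the union of the earlier cells. So $e_J$ divides $\delta|_{x_J}$ by (K1). By (I), $\delta$ vanishes on $Y_J\setminus C_J$, so $v_J$ also divides $\delta|_{x_J}$. Since $e_J$ and $v_J$ are coprime and $D_J$ is a unit times $e_Jv_J$, we get $\delta|_{x_J}=gD_J$ with $0\ne g\in R$.

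Now (III) gives $\deg g\le\langle\xi,\nu_I-\nu_J\rangle$ for all $\xi$, so $\mathcal N(g)=\{\nu_I-\nu_J\}$. This point has a coordinate $\nu_k-\nu_l$ with $k\ne l$, which is not an integer. That is a contradiction.
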